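\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ur}{\mathrm{ur}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Not}[Lem]{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\begin{document}

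\title[Tate-Shafarevich groups in degree $p/12$]{The $p$-torsion of Tate-Shafarevich groups of elliptic curves is unbounded in degree about $p/12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11G05; Secondary 11G18}
\keywords{Tate-Shafarevich group, elliptic curve, modular curve, gonality}

\begin{abstract}
Let $p\geq 5$ be a prime. We prove that the $p$-torsion of the Tate-Shafarevich group is unbounded among elliptic curves over number fields of degree $d$ as soon as $X_0(p)$ has infinitely many points of degree $d$. For $p\geq 23$ this lowers the required degree from $p$, the bound of Clark and Sharif, to at most $(p+1)/12$. For a positive proportion of the primes we lower it to at most $(p+1)/30$. Quadratic fields suffice for all $p\leq 61$.
\end{abstract}

\maketitle

\section{Introduction}
Selmer groups and Tate-Shafarevich groups are defined in Section~\ref{Selm}.

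Kloosterman \cite[Theorem 1.1]{Kl} proved that there is a function $g$ such that, for each prime $p$, the dimension of $\sha(E/K)[p]$ is unbounded when $K$ runs through the number fields of degree at most $g(p)$ and $E$ through the elliptic curves over $K$. His proof gives $g(p)=O(p^4)$. Clark and Sharif \cite[Theorem 3]{CS} obtained $g(p)=p$, which is to our knowledge the best published bound valid for all $p$. We go below it by proving

\begin{Thm}\label{MainThm}
Let $p\geq5$ be a prime, $F$ a number field and $d$ a positive integer. Suppose that $X_0(p)_F$ has infinitely many closed points of degree $d$. Then for every $k$ there are infinitely many pairs $(E,K)$, with pairwise distinct $j$-invariants, such that $[K:F]=d$, the curve $E$ is an elliptic curve over $K$, and
\[ \dim_{\F_p}\sha(E/K)[p]>k. \]
\end{Thm}

In explicit terms we obtain:

\begin{Cor}\label{MainCor} Let $p\geq 5$ be a prime.
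\begin{enumerate}
\item The conclusion of Theorem~\ref{MainThm} holds for every $F$ and every $d>(p+1)/12$.
\item If $p\geq 23$, one can take $g(p)\leq (p+1)/12$.
\item If $p\geq 79$, one can take
\[ g(p)\leq \begin{cases}
2(p+1)/27 & \mbox{if } p\equiv 2 \bmod 3,\\
(p+1)/18 & \mbox{if } p\equiv 11 \bmod 12,\\
(p+1)/24 & \mbox{if } p\equiv 23 \bmod 24,\\
(p+1)/30 & \mbox{if } p\equiv 11, 59 \bmod 60.
\end{cases}\]
\item If $p\leq 61$ or $p\in\{71,79,83,89,101,131\}$, then $\sha(E/K)[p]$ is unbounded over quadratic fields $K$. For $p=11$ it is unbounded over the single field $\Q(\sqrt{-7})$.
\end{enumerate}
\end{Cor}

Unboundedness over $\Q$ is known for $p\in\{2,3,5,7,13\}$. (See \cite{Bo}, \cite{Cas1}, \cite{Fi} and \cite{Ma1}.) For $p=5,7,13$ this is the case $F=\Q$, $d=1$ of Theorem~\ref{MainThm}. For arbitrary $p$, Matsuno \cite{Ma2} proved unboundedness over each cyclic field of degree $p$. The theorem of Clark and Sharif allows one to prescribe $E$, whereas our curves have to vary. For the $p$-Selmer group in place of $\sha[p]$, Kloosterman and Schaefer \cite{KS} reached the degree $1+\mathrm{genus}(X_0(p))$, which is about $p/12$. So part (3) of the corollary also improves their bound.

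The constructions of \cite{CS} and \cite{Ma2} rest on ramification of index $p$, which is not available in degree less than $p$. We return to the idea of \cite{KS} and \cite{Kl}. A point of $X_0(p)(K)$ that reduces to the cusp $\infty$ at many primes, and to the cusp $0$ at few, yields an isogeny with a large Selmer group, by a formula of Cassels \cite{Cas2}. To pass to $\sha$ one has to bound the rank. In \cite{Kl} this is done with a second $p$-isogeny, which forces one to work on $X(p)$.

Here a quadratic twist is used instead. It cancels the contribution of all unwanted primes, so that no sieve is needed. It can also be chosen so that a descent at $2$ bounds the rank in terms of $[K:\Q]$ alone. Twists have been used to produce elements of $\sha$ in \cite{Ma1} and \cite{BKLS}, and Donnelly \cite{Do} worked with $X_0(14)$ for $p=7$. Our way of shrinking Selmer groups at $2$ is a crude form of the method of Mazur and Rubin \cite{MR}; see \cite{Kg} for curves with a point of order $2$.

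It remains to find points of degree $d$ that reduce to prescribed cusps at many primes. If there is a function of degree $d$, Hilbert's irreducibility theorem provides them. Otherwise we use two theorems of Faltings. Finally, part (3) of the corollary comes from functions of small degree on $X_0(p)$, which we construct as quotients of theta series of weight one.

\begin{Rem}
One expects that $g(p)=1$ is possible for all $p$. We do not prove this, nor any bound of the form $o(p)$. Even the existence, for every $p$, of an elliptic curve over $\Q$ with $\sha[p]\neq0$ seems to be open (see \cite{FS}). Theorem~\ref{MainThm} does reach the exact limit of the approach through Cassels' formula. In degrees below the least $d$ to which it applies, the ratio computed by that formula is bounded, and this least $d$ is at least $7(p+1)/1600$. See Proposition~\ref{PropLimit}.
\end{Rem}

Section~\ref{Selm} gives a condition on the $j$-invariants of isogenous curves under which some quadratic twist has a large Tate-Shafarevich group. In Section~\ref{modular} we find points on modular curves satisfying this condition, and prove the results stated above.

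\section{Selmer groups}\label{Selm}

In this section $K$ is a number field of degree $n$ over $\Q$, with absolute Galois group $G_K$, and $p\geq5$ is a prime. Let $\alpha:E\ra E'$ be an isogeny of elliptic curves over $K$, with dual $\hat\alpha$.

\begin{Def}
For a place $v$ of $K$ let $L_v(\alpha)\subset H^1(K_v,E[\alpha])$ be the image of $E'(K_v)/\alpha E(K_v)$ under the Kummer map. We put
\begin{align*}
S(\alpha)&=\{\xi\in H^1(K,E[\alpha]) \mid \xi_v\in L_v(\alpha) \mbox{ for all } v\},\\
\sha(E/K)&=\ker\Big(H^1(K,E)\ra\prod_v H^1(K_v,E)\Big).
\end{align*}
\end{Def}

These groups are related by the exact sequence
\begin{equation}\label{descent}
0\ra E'(K)/\alpha E(K)\ra S(\alpha)\ra \sha(E/K)[\alpha]\ra 0 .
\end{equation}
The groups $L_v(\alpha)$ and $L_v(\hat\alpha)$ are orthogonal complements for the local Tate pairing. At a prime $v\nmid\deg\alpha$ of good reduction they are the subgroups $H^1_\ur$ of unramified classes.

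\begin{Not}
Dimensions are taken over the relevant prime field. For $D$ in $K^*$ or $K_v^*$ we write $\alpha^D:E^D\ra E'^D$ for the quadratic twist of $\alpha$. The Tamagawa number of $E$ at $v$ is $c_v(E)$. If $\alpha$ has prime degree, put
\[ \tau_v(\alpha)=\dim L_v(\alpha)-\dim E(K_v)[\alpha],\qquad \tau(\alpha)=\sum_v\tau_v(\alpha). \]
\end{Not}

Cassels' formula (\cite{Cas2}, see also \cite[Theorem 8.7.9]{NSW}) states that
\begin{equation}\label{cassels}
\dim S(\alpha)-\dim S(\hat\alpha)=\tau(\alpha)+\dim E(K)[\alpha]-\dim E'(K)[\hat\alpha].
\end{equation}
If $\deg\alpha=\ell$ is prime and $v\nmid \ell\infty$, then (compare \cite[Lemma 3.8]{Sc})
\begin{equation}\label{tamagawa}
\ell^{\tau_v(\alpha)}=\frac{\#E'(K_v)[\ell^\infty]}{\#E(K_v)[\ell^\infty]}=\frac{c_v(E')}{c_v(E)}.
\end{equation}

\begin{Lem}\label{LemLocal}
Suppose that $\deg\alpha=\ell\in\{2,p\}$.
\begin{enumerate}
\item We have $|\tau_v(\alpha)|\leq1$ for $v\nmid\ell$, and $\sum_{v\mid 2p\infty}|\tau_v(\alpha)|\leq 4n$.
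\item If $E$ has split multiplicative reduction at $v\nmid\ell$, then $\ell^{\tau_v(\alpha)}=v(j(E'))/v(j(E))$.
\item If $\ell=p$ and the reduction at the prime $v\nmid p$ is not split multiplicative, then $\tau_v(\alpha)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $-1\leq\tau_v(\alpha)\leq \dim H^1(K_v,E[\alpha])-\dim H^0(K_v,E[\alpha])$. The right hand side is at most $1$ at an infinite place. By the local Euler characteristic formula it is at most $1$ at a prime $v\nmid\ell$, and at most $1+[K_v:\Q_\ell]$ if $v\mid\ell$. This gives (1). The other parts follow from (\ref{tamagawa}), since $c_v=-v(j)$ for split multiplicative reduction and $c_v\leq4$ otherwise.
\end{proof}

The next lemma shows that any prime $v\nmid 2p$ can be made harmless for a $p$-isogeny and a $2$-isogeny at the same time.

\begin{Lem}\label{LemNeutral}
Let $\psi:E\ra E''$ be an isogeny of degree $2$ and let $v\nmid 2$ be a prime. There is a $D\in K_v^*$ such that $E^D$ does not have split multiplicative reduction and $\tau_v(\psi^D)=0$.
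\end{Lem}

\begin{proof}
We use (\ref{tamagawa}) throughout. If some quadratic twist has good reduction, take that twist.

Suppose that the reduction is potentially good, but that no quadratic twist has good reduction. As $E$ has a rational point of order $2$, inertia acts on the $2$-adic Tate module through a finite $2$-subgroup of $\SL_2(\Z_2)$. This subgroup is cyclic because $v\nmid 2$, and it is not contained in $\{\pm1\}$. Hence a generator $\sigma$ has characteristic polynomial $X^2+1$, and $\det(\sigma-1)=2$. The inertia invariants of $E[2^\infty]$ therefore have order $2$, so $\#E(K_v)[2^\infty]=2$. The same holds for $E''$, and we take $D=1$.

Suppose finally that the reduction is potentially multiplicative. After a twist, $E$ and $E''$ are, in some order, the Tate curves $E_q$ and $E_{q^2}$ for some $q\in K_v^*$. If $v(q)$ is even, the non-trivial unramified twists of both curves are non-split multiplicative with Tamagawa number $2$. If $v(q)$ is odd, take $D=-q$. Both twists have additive reduction, so their $2$-primary torsion groups over $K_v$ have order at most $4$. All $2$-torsion points of $E_{q^2}^D$ are rational. Moreover
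\[ E_q^D(K_v)=\{x\in K_v(\sqrt{-q})^*/q^{\Z} \mid \mathrm{Norm}(x)\in q^{\Z}\} \]
contains the element $\sqrt{-q}$, which has order $4$. So both groups have order exactly $4$.
\end{proof}

\begin{Lem}\label{LemD}
Let $\mathcal S$ be a finite set of places containing those above $2\infty$, let $D_v\in K_v^*$ be given for $v\in\mathcal S$, and let $\mathcal T$ be a finite set of primes outside $\mathcal S$. There are $D\in K^*$ and a prime $\q\notin\mathcal S\cup\mathcal T$ such that $D\in D_vK_v^{*2}$ for $v\in\mathcal S$, $v(D)=1$ for $v\in\mathcal T\cup\{\q\}$, and $v(D)=0$ at all remaining primes.
\end{Lem}

\begin{proof}
Choose $D_1$ in the prescribed square classes by weak approximation, and let $\mathfrak a$ be the part of the ideal $(D_1)$ prime to $\mathcal S$. Let $\mathfrak t$ be the product of the primes in $\mathcal T$. Every ray class contains infinitely many primes. So there is a $\q\notin\mathcal S\cup\mathcal T$ such that $\q\mathfrak t\mathfrak a^{-1}$ has a totally positive generator $\beta$ congruent to $1$ modulo $8$ times the product of the primes in $\mathcal S$. Take $D=D_1\beta$.
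\end{proof}

We identify $E^D[2]$ with $E[2]$. For an isogeny $\alpha$ of degree $2$, or for $\alpha=[2]$, the groups $S(\alpha^D)$ then all lie in $H^1(K,E[\alpha])$.

\begin{Lem}\label{LemCut}
Let $\alpha:E\ra E'$ be of degree $2$ or equal to $[2]$. Let $\mathcal S,\mathcal T,D$ be as in Lemma~\ref{LemD}, where $\mathcal S$ contains the bad primes of $E$ and all $D_v$ equal $1$. Assume that $E[2]\subset E(K_v)$ for $v\in\mathcal T$, and that
\[ S(\hat\alpha)\ra\bigoplus_{v\in\mathcal T}H^1_\ur(K_v,E'[\hat\alpha]) \]
is surjective. Then
\[ \dim S(\alpha^D)\leq 2+\dim\{\xi\in S(\alpha)\mid \xi_v=0 \mbox{ for all } v\in\mathcal T\}. \]
\end{Lem}

\begin{proof}
For $v\notin\mathcal T\cup\{\q\}$ we have $L_v(\alpha^D)=L_v(\alpha)$, since either $D$ is a square in $K_v$ or both groups equal $H^1_\ur$.

Let $v\in\mathcal T\cup\{\q\}$. Inertia acts on the $2$-adic Tate modules of $E^D$ and $E'^D$ by a non-trivial quadratic character. Hence every point of $2$-power order over $K_v^\ur$ on these curves is killed by $2$. In particular, every class in $L_v(\alpha^D)$ comes from a point $P\in E'^D(K_v)[2]$, and $\dim L_v(\alpha^D)\leq2$. If the class is unramified, then $P=\alpha^D(Q)$ with $Q\in E^D(K_v^\ur)$, and so $Q\in E[2]$. For $v\in\mathcal T$ the point $Q$ is rational over $K_v$. Thus $L_v(\alpha^D)\cap H^1_\ur=0$ for $v\in\mathcal T$.

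The classes $\xi\in S(\alpha^D)$ with $\xi_\q=0$ form a subspace of codimension at most $2$. Such a class satisfies the local conditions of $S(\alpha)$ outside $\mathcal T$. Global reciprocity gives $\sum_{v\in\mathcal T}\langle\xi_v,\eta_v\rangle=0$ for all $\eta\in S(\hat\alpha)$. By the surjectivity assumption, $\xi_v$ is unramified for $v\in\mathcal T$. Therefore $\xi_v=0$ for these $v$, and $\xi\in S(\alpha)$.
\end{proof}

\begin{Prop}\label{PropRank}
Let $E/K$ be an elliptic curve and $\mathcal S$ a finite set of places.
\begin{enumerate}
\item If $E(K)[2]=0$, there is a $D\in K^*$, a square at all $v\in\mathcal S$, with $\rank E^D(K)\leq4$.
\item If $\psi:E\ra E''$ is an isogeny of degree $2$ over $K$, there is a $D\in K^*$, a square at all $v\in\mathcal S$, with $\rank E^D(K)\leq|\tau(\psi)|+8$.
\end{enumerate}
\end{Prop}

\begin{proof}
Enlarge $\mathcal S$ so that it contains the bad primes and the places above $2\infty$.

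(1) Put $M=E[2]$, $K_1=K(M)$ and $G=\Gal(K_1/K)$. Then $G$ is $\Z/3\Z$ or $S_3$, the module $M$ is simple, and $H^1(G,M)=0$. So restriction embeds $S([2])$ in $\Hom_G(G_{K_1},M)$. Choose $\sigma_1,\dots,\sigma_r\in G_{K_1}$, with $r\geq 0$ maximal, such that the evaluation map $S([2])\ra M^r$ is surjective. Let $V$ be its kernel.

Suppose that $\dim V\geq3$. The field $\End_G(M)$ has at most $4$ elements, so $V$ contains two elements $f_1,f_2$ that are linearly independent over it. The image of $(f_1,f_2):G_{K_1}\ra M^2$ is a submodule on which no non-zero $G$-homomorphism $M^2\ra M$ vanishes, hence it is $M^2$. Choose $\sigma_{r+1}$ such that $f_1(\sigma_{r+1}),f_2(\sigma_{r+1})$ is a basis of $M$. This contradicts the maximality of $r$. So $\dim V\leq2$.

Apply Chebotarev's theorem to the finite Galois extension of $K$ cut out over $K_1$ by $S([2])$. We obtain a set $\mathcal T$ of $r$ primes outside $\mathcal S$ with Frobenius elements $\sigma_1,\dots,\sigma_r$. At these primes, evaluation at Frobenius identifies $H^1_\ur(K_v,M)$ with $M$. Lemmas~\ref{LemD} and~\ref{LemCut} give a $D$ with $\dim S([2]^D)\leq4$.

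(2) Put $s=\dim S(\psi)$ and $\hat s=\dim S(\hat\psi)$. By (\ref{cassels}) we have $s-\hat s=\tau(\psi)$. Both Selmer groups lie in $\Hom(G_K,\F_2)$. The field $K_1=K(E[2],E''[2])$ has degree at most $4$ over $K$. So their images $V$ and $\hat V$ in $\Hom(G_{K_1},\F_2)$ satisfy
\[ r:=\min(\dim V,\dim\hat V)\geq\min(s,\hat s)-2. \]
There are $\sigma_1,\dots,\sigma_r\in G_{K_1}$ such that both evaluation maps $V\ra\F_2^r$ and $\hat V\ra\F_2^r$ are surjective. Indeed, given $\sigma_1,\dots,\sigma_i$ with $i<r$, take non-zero $f\in V$ and $\hat f\in\hat V$ vanishing on them. A group is not the union of two proper subgroups, so there is a $\sigma_{i+1}$ on which neither $f$ nor $\hat f$ vanishes.

Choose $\mathcal T$ by Chebotarev's theorem as before, now for both Selmer groups, and choose $D$ by Lemma~\ref{LemD}. Applying Lemma~\ref{LemCut} to $\psi$ and to $\hat\psi$ we find
\[ \rank E^D(K)\leq\dim S(\psi^D)+\dim S(\hat\psi^D)\leq (s-r+2)+(\hat s-r+2)\leq|s-\hat s|+8.\qedhere \]
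\end{proof}

\begin{Prop}\label{PropSha}
Let $\varphi:E\ra E'$ be an isogeny of degree $p$ over $K$. Let $\mathcal P$ be a set of $2m$ primes $v\nmid2p$ with
\[ v(j(E))<0,\qquad v(j(E'))=p\,v(j(E)). \]
Assume that one of the following holds.
\begin{enumerate}
\item $E(K)[2]=0$.
\item There is an isogeny $\psi:E\ra E''$ of degree $2$ over $K$ such that $v(j(E''))/v(j(E))$ equals $2$ for $m$ of the primes in $\mathcal P$, and equals $1/2$ for the other $m$.
\end{enumerate}
Then there is a $D\in K^*$ with
\[ \rank E^D(K)\leq4n+9,\qquad \dim\sha(E^D/K)[p]\geq2m-8n-12. \]
\end{Prop}

\begin{proof}
Let $\mathcal S$ consist of the bad primes and the places above $2p\infty$. For $v\in\mathcal P$ choose $D_v$ such that $E^{D_v}$ has split multiplicative reduction. For the other $v\in\mathcal S$ with $v\nmid2p\infty$ choose $D_v$ such that it does not; in case (2) make this choice by Lemma~\ref{LemNeutral}. For $v\mid 2p\infty$ put $D_v=1$. Apply Lemma~\ref{LemD} with $\mathcal T=\emptyset$, and replace the curves and isogenies by the resulting twists.

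Now $\mathcal P$ is exactly the set of split multiplicative primes not dividing $2p$. In case (2) the contributions of $\mathcal P$ to $\tau(\psi)$ cancel, by Lemma~\ref{LemLocal}. The only other contributions come from $\q$ and the places above $2p\infty$. Hence $|\tau(\psi)|\leq4n+1$.

In both cases Proposition~\ref{PropRank} gives a $D$, a square at all places of $\mathcal S$, with $\rank E^D(K)\leq4n+9$. Outside $\mathcal S$ the reduction is potentially good, so $E^D$ has the same split multiplicative primes as $E$. Lemma~\ref{LemLocal} gives $\tau(\varphi^D)\geq2m-4n$, and (\ref{cassels}) gives
\[ \dim S(\varphi^D)\geq2m-4n-1. \]
The group $E'^D(K)/\varphi^DE^D(K)$ is a quotient of $E'^D(K)/pE'^D(K)$, so its dimension is at most $4n+11$. The result follows from (\ref{descent}).
\end{proof}

\section{Modular curves}\label{modular}

We now construct curves to which Proposition~\ref{PropSha} applies. We need the following results of Faltings.

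\begin{Thm}[{\cite{Fa2}, \cite[Theorem 2]{Fa1}}]\label{Faltings}
Let $A$ be an abelian variety over a number field $F$, and let $Z\subset A$ be a closed subvariety.
\begin{enumerate}
\item The set $Z(F)$ is a finite union of cosets of subgroups of $A(F)$.
\item Let $h_A$ be a logarithmic height attached to an ample divisor and let $v$ be a place of $F$. Let $\lambda_{Z,v}$ be a local height for $Z$, that is, minus the logarithm of the $v$-adic distance to $Z$. For every $\epsilon>0$ we have $\lambda_{Z,v}(a)\leq\epsilon h_A(a)+O(1)$ for all $a\in A(F)\setminus Z(F)$.
\end{enumerate}
\end{Thm}

\begin{Def}
Let $X/F$ be a smooth, projective, geometrically integral curve and let $c\in X(F)$. Fix a non-constant function $t_c\in F(X)$ whose only pole is $c$. A closed point $x$ \emph{meets $c$ at} a prime $w$ of its residue field $F(x)$ if $x=c$ or $w(t_c(x))<0$. It \emph{meets $c$ above} a prime $v$ of $F$ if this holds for some $w\mid v$.
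\end{Def}

\begin{Prop}\label{PropMeet}
Suppose that $X$ has infinitely many closed points of degree $d$. Let $c_1,\dots,c_r\in X(F)$ with $r\geq1$, let $\mathcal B$ be a finite set of primes of $F$, and let $m\geq 1$. Then infinitely many closed points of degree $d$ meet each $c_i$ above at least $m$ primes outside $\mathcal B$.
\end{Prop}

The division into two cases below is the usual one for points of low degree (see \cite{Fr}). The first claim in the second case is a Siegel theorem for points of degree $d$; compare \cite{Le}.

\begin{proof}
\emph{Case 1: there is an $f\in F(X)$ of degree $d$.} We may assume that $f$ is finite at each $c_i$. The coefficients of the characteristic polynomial of $t_{c_i}$ over $F(f)$ are rational functions of $f$, regular away from $f(c_i)$. One of them has a pole at $f(c_i)$, since $t_{c_i}$ has a pole at $c_i$. So if $a\neq f(c_i)$ is $v$-adically close to $f(c_i)$, then some value of $t_{c_i}$ on the fibre $f^{-1}(a)$ is not integral above $v$.

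Choose $rm$ distinct primes outside $\mathcal B$ and assign $m$ of them to each $c_i$. Hilbert's irreducibility theorem is compatible with weak approximation \cite{Ek}. Hence there are infinitely many $a\in F$ which, for each $i$, are close to $f(c_i)$ at the primes assigned to $c_i$, and for which $f^{-1}(a)$ is a closed point of degree $d$. These fibres are as required.

\emph{Case 2: there is no such function.} Then every closed point $x$ of degree $d$ has $h^0(X,\mathcal O(x))=1$. So it is the only effective divisor in its class, over any extension of $F$. Let $J$ be the Jacobian of $X$. For a divisor $y$ put $u(y)=[y-(\deg y)c_1]\in J$, and let $W_e\subset J$ be the image of the symmetric power $X^{(e)}$. Since $X$ has a rational point, $W_e(F)$ is the image of the set of effective $F$-rational divisors of degree $e$. Thus $u$ maps the closed points of degree $d$ bijectively onto
\[ \Sigma=W_d(F)\setminus R,\qquad \mbox{where } R=\bigcup_{0<e<d}\big(W_e(F)+W_{d-e}(F)\big). \]
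Write $x_a$ for the closed point corresponding to $a\in\Sigma$.

By Theorem~\ref{Faltings}(1), both $W_d(F)$ and $R$ are finite unions of cosets. As $\Sigma$ is infinite, there are $a_0\in\Sigma$ and an infinite subgroup $H_0$ with $a_0+H_0\subset W_d(F)$. Cosets in the finitely generated group $J(F)$ are closed in the profinite topology. So $a_0+NJ(F)$ is disjoint from $R$ for some $N\geq1$. Then $H=NH_0$ is infinite and $a_0+H\subset\Sigma$.

Let $c$ be one of the $c_i$ and put $t=t_c$. We make two claims.

\emph{Claim 1. For a finite set $\mathcal S$ of places of $F$, all but finitely many $x_a$ meet $c$ above some prime outside $\mathcal S$.}

We may assume that $\mathcal S$ contains the infinite places. Regard $u$ as a morphism $X^d\ra J$ and put $Z=u(\{c\}\times X^{d-1})$. Let $x_a\neq c$ have geometric points $P_1,\dots,P_d$. Then $a\notin Z$, because $x_a$ is the only effective divisor in its class. Extend each $v\in\mathcal S$ to $\overline F$. The scheme $u^{-1}(Z)$ contains, for each $l$, the divisor on which the $l$-th coordinate equals $c$. Functoriality of local heights \cite{Si} therefore gives
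\[ \log^+|t(P_l)|_v=(\deg t)\lambda_{c,v}(P_l)+O(1)\leq(\deg t)\lambda_{Z,v}(a)+O(1). \]
Suppose that $t(x_a)$ is integral outside $\mathcal S$. Sum over $l$ and over $v\in\mathcal S$, and use Theorem~\ref{Faltings}(2). For every $\epsilon>0$ we find that the Weil height satisfies $h(t(x_a))\leq\epsilon h_J(a)+O_\epsilon(1)$. On the other hand, the sum of the pullbacks of $c$ to $X^d$ is ample, so $h_J(a)\leq C\,h(t(x_a))+O(1)$ for a constant $C$. Hence $h(t(x_a))$ is bounded, and Northcott's theorem proves the claim.

\emph{Claim 2. If $a\in a_0+H$ and $x_a$ meets $c$ above $v$, then there is a subgroup $H'\subset H$ of finite index such that $x_b$ meets $c$ above $v$ for all $b\in a+H'$.}

Let $B\subset X^{(d)}(F_v)$ be the set of divisors all of whose geometric points satisfy $|t|_v\leq1$. Under the map $X^{(d)}\ra(\Ps^1)^{(d)}=\Ps^d$ induced by $t$, it is the inverse image of the compact set of monic polynomials with integral coefficients. So $B$ is compact, and $u(B)$ is closed in the profinite group $J(F_v)$. We have $a\notin u(B)$, again because $x_a$ is alone in its class. Choose an open subgroup $U\subset J(F_v)$ such that $a+U$ is disjoint from $u(B)$. Then $H'=H\cap U$ is as claimed.

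To conclude, suppose we have a coset in $a_0+H$ of a subgroup of finite index in $H$, all of whose points meet certain $c_i$ above certain primes, finitely many in all. Fix any index $i$. The coset is infinite, so by Claim 1 one of its points meets $c_i$ above a new prime outside $\mathcal B$. By Claim 2 this persists on a smaller coset of finite index. Starting from $a_0+H$, we obtain the proposition after $rm$ steps.
\end{proof}

\begin{Not}
Let $N\in\{p,2p\}$. The non-cuspidal points of $X_0(N)$ classify pairs $(E,C)$ with $C\subset E$ cyclic of order $N$. For $e\mid N$ let $j_e$ be the function $(E,C)\mapsto j(E/C[e])$, and write $j=j_1$. Let $c_1$ be the cusp $\infty$, at which $j_e$ has a pole of order $e$. If $N=2p$, let $c_2$ be the image of $c_1$ under the Atkin-Lehner involution at $2$. The functions $j$, $j_p$, $j_2$ have poles of orders $2$, $2p$, $1$ at $c_2$. Both cusps are rational over $\Q$.
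\end{Not}

\begin{Lem}\label{LemCusp}
There is a finite set $\mathcal B$ of primes of $F$, containing those above $2p$, with the following property. If a non-cuspidal closed point $x$ of $X_0(N)_F$ meets $c_i$ at a prime $w$ not above $\mathcal B$, then
\[ w(j(x))<0,\qquad w(j_p(x))=p\,w(j(x)). \]
If $N=2p$, then moreover $w(j_2(x))/w(j(x))$ equals $2$ for $i=1$ and $1/2$ for $i=2$.
\end{Lem}

\begin{proof}
The function $1/j$ vanishes at $c_i$, and $j_p/j^p$ is regular and non-zero there. For $N=2p$, the function $j_2/j^2$ is regular and non-zero at $c_1$, and so is $j_2^2/j$ at $c_2$. Choose $\mathcal B$ so large that outside $\mathcal B$ the curve has a smooth projective model on which these functions and the $t_{c_i}$ extend to morphisms to $\Ps^1$, the locus $t_{c_i}=\infty$ is supported on the section $c_i$, and the non-zero values just mentioned are units. Then $x$ and $c_i$ have the same reduction at $w$, and the assertions follow.
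\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Put $n=d[F:\Q]$ and choose $m\geq 1$ with $2m-8n-12>k$. If $X_0(2p)_F$ has infinitely many closed points of degree $d$, take $N=2p$ and the cusps $c_1,c_2$. Otherwise take $N=p$ and the cusp $c_1$. Let $\mathcal B$ be as in Lemma~\ref{LemCusp}.

By Proposition~\ref{PropMeet}, infinitely many closed points $x$ of degree $d$ on $X_0(N)_F$ meet each chosen cusp above at least $2m$ primes outside $\mathcal B$. Discard the finitely many with $j(x)\in\{0,1728,\infty\}$. If $N=p$, discard also the images of the finitely many points of degree $d$ on $X_0(2p)_F$.

Let $x$ be one of the remaining points, put $K=F(x)$, and choose $E/K$ with $j(E)=j(x)$. Over $\overline K$ the point $x$ is represented by a pair $(E,C)$. For $\sigma\in G_K$ we have $(E,\sigma C)\cong(E,C)$. The only automorphisms of $E$ are $\pm1$, so $C$ is defined over $K$. Let $\varphi$ be the isogeny with kernel $C[p]$.

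If $N=p$, then $E(K)[2]=0$, since a rational point of order $2$ would lift $x$ to a point of degree $d$ on $X_0(2p)_F$. By Lemma~\ref{LemCusp} we are in case (1) of Proposition~\ref{PropSha}. If $N=2p$, let $\psi$ be the isogeny with kernel $C[2]$, and select $m$ of the primes for each of the two cusps. Then we are in case (2). In both cases some twist satisfies
\[ \dim\sha(E^D/K)[p]\geq2m-8n-12>k. \]
As $j$ has finite fibres, infinitely many $j$-invariants occur.
\end{proof}

For part (3) of Corollary~\ref{MainCor} we need modular forms of weight one that vanish to high order at both cusps of $X_0(p)$. Put $q=e^{2\pi iz}$. Orders at the cusps $\infty$ and $0$ are measured in $q$ and $q^{1/p}$ respectively, and may be fractional. Let $\chi_p$ be the character of $\Gamma_0(p)$ given by the Legendre symbol of the lower right entry modulo $p$. Recall that a character of $\SL_2(\Z)$ has finite order and is determined by its value on $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

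\begin{Lem}\label{LemTheta}
Let $a,b$ be odd integers with $0<b<a$, $b^2<8p$ and $b^2\equiv-p\bmod a$. Put $s=(b^2+p)/a$. Then
\[ \Theta_a(z)=\sum_{x\in\Z}\ \sum_{y\ \mathrm{odd}}(-1)^x\,q^{((2ax+by)^2+py^2)/(8a)} \]
is a modular form of weight $1$ on $\Gamma_0(p)$ with character $\varepsilon\chi_p$, where $\varepsilon$ is the character of $\SL_2(\Z)$ with $\varepsilon(T)=e^{2\pi i\,a(p+1)/8}$. Its order is exactly $s/8$ at $\infty$ and at least $s/8$ at $0$.
\end{Lem}

\begin{proof}
The integer $s$ is even, and $s\equiv a(p+1)\bmod8$. Take vectors $e,f$ in the Euclidean plane with $(e,e)=a$, $(e,f)=b$ and $(f,f)=s$. The lattice $L=2\Z e+\Z f$ is even, of determinant $4p$. Its discriminant form is $L^\vee/L=A_2\oplus A_p$, where $A_p$ has order $p$ and
\[ A_2=\{0,\ e,\ f/2,\ e+f/2\}. \]
For $\gamma\in L^\vee/L$ put $\theta_\gamma=\sum_{\lambda\in\gamma}q^{(\lambda,\lambda)/2}$. Writing $\lambda=xe+yf/2$ we see that $\Theta_a=\theta_{f/2}-\theta_{e+f/2}$.

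The vector $(\theta_\gamma)$ is a modular form of weight $1$ for the Weil representation of $L^\vee/L$. This is the tensor product of the Weil representations of $A_2$ and $A_p$. Both are unitary representations of $\SL_2(\Z)$, since both signatures are even. In the second one, $\Gamma_0(p)$ acts on the basis vector indexed by $0$ through $\chi_p$ (see \cite[Section 4]{Sch}). Interchanging $f/2$ and $e+f/2$ is an automorphism of the quadratic module $A_2$, because $a+b$ is even. It commutes with the Weil representation of $A_2$, and its $(-1)$-eigenspace is a line. So $\SL_2(\Z)$ acts on this line by a character $\varepsilon$, and $\Theta_a$ has character $\varepsilon\chi_p$ on $\Gamma_0(p)$.

Among the terms with $y=\pm1$ the least exponent is $s/8$, attained only for $x=0$. The terms with $|y|\geq3$ have exponent at least $9p/(8a)>s/8$. This gives the order at $\infty$, and hence the value of $\varepsilon(T)$.

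By Poisson summation, $z^{-1}\Theta_a(-1/z)$ is a series in the terms $q^{(\lambda,\lambda)/2}$ with $\lambda\in L^\vee$ and $(\lambda,e)\notin\Z$. For such $\lambda$ write $(\lambda,e)=y/2$ and $(\lambda,f)=-x$, with $y$ odd and $x\in\Z$. Then
\[ \frac{(\lambda,\lambda)}2=\frac1p\cdot\frac{(2ax+by)^2+py^2}{8a}\geq\frac1p\cdot\frac s8, \]
which gives the order at $0$.
\end{proof}

These series are of a classical kind. One has $\Theta_3=2\eta(z)\eta(pz)$, and $\Theta_5/\Theta_3$ is a bilinear expression in the Rogers-Ramanujan functions of the type occurring in Ramanujan's forty identities \cite{Bi}.

\begin{proof}[Proof of Corollary~\ref{MainCor}]
By Hilbert's irreducibility theorem, a function of degree $d$ on $X_0(p)_F$ gives infinitely many closed points of degree $d$. Let $\gamma$ be the genus of $X_0(p)$, so that $\gamma\leq(p+1)/12$.

(1) The cusp $\infty$ is not a Weierstrass point of $X_0(p)$ \cite{Og}. So for each $d>\gamma$ there is a function over $\Q$ with polar divisor $d\cdot\infty$.

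(2) Here $\gamma\geq2$. Subtracting $(\gamma-2)\infty$ from a canonical divisor gives a rational divisor of degree $\gamma$ with $h^0\geq2$. Hence there is a non-constant function over $\Q$ of degree at most $\gamma$.

(3) In all four cases $p\equiv2\bmod3$. So $\Theta_3$ is defined, with $b=1$. It has order $(p+1)/24$ at $\infty$ and at least that order at $0$. Suppose that $\Theta$ is a form of weight $1$ on $\Gamma_0(p)$ with the same character as $\Theta_3$ and with rational coefficients. Suppose also that it has order at least $\nu$ at both cusps, and order less than $(p+1)/24$ at $\infty$. Then $\Theta/\Theta_3$ is a non-constant function on $X_0(p)$, defined over $\Q$ because its $q$-expansion is rational. The divisor of $\Theta_3$ has degree $(p+1)/12$ by the valence formula, so
\begin{equation}\label{degree}
\deg(\Theta/\Theta_3)\leq\frac{p+1}{12}-2\nu .
\end{equation}

In the first, second and fourth case take $\Theta=\Theta_a$ with $a=27$, $9$ and $5$ respectively. In each case $-p$ is a square modulo $a$, so it has an odd square root $b$ with $0<b\leq a-2$. For $p\geq79$ we have $b^2<8p$ and $(b^2+p)/(8a)<(p+1)/24$. The characters agree because $8$ divides $(a-3)(p+1)$. Now (\ref{degree}) with $\nu=(p+1)/(8a)$ gives the stated bounds.

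In the third case $\Theta_3$ has character $\chi_p$. Put $(b,b')=(1,7)$ if $p\equiv47\bmod48$, and $(b,b')=(5,11)$ if $p\equiv23\bmod48$. For $\beta\in\{b,b'\}$ the quadratic form $((24x+\beta y)^2+py^2)/48$ is integral of discriminant $-p$. Its theta series $\vartheta_\beta$ has weight $1$ and character $\chi_p$ on $\Gamma_0(p)$, and satisfies $\vartheta_\beta(-1/z)=-iz\,p^{-1/2}\vartheta_\beta(z/p)$. In $\Theta=\vartheta_b-\vartheta_{b'}$ the terms with $y=0$ cancel. So $\Theta$ has order exactly $(b^2+p)/48<(p+1)/24$ at both cusps. Apply (\ref{degree}) with $\nu=(p+1)/48$.

(4) For $p\leq19$ the genus is at most $1$, so there is a function of degree $2$. For the other primes listed, $X_0(p)$ has infinitely many quadratic points by \cite{Ba}.

The elliptic curve $X_0(11)$ is isogenous to $y^2+y=x^3-x^2$. This curve has five rational torsion points, five points over $\F_2$, and no point of order $2$ over a quadratic field. As $2$ splits in $F=\Q(\sqrt{-7})$, all its torsion points over $F$ are rational. So $(-1,(-1+\sqrt{-7})/2)$ has infinite order, and Theorem~\ref{MainThm} applies to $F$ with $d=1$.
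\end{proof}

We end by showing that Cassels' formula cannot give a smaller degree than Theorem~\ref{MainThm} does.

\begin{Prop}\label{PropLimit}
Let $\delta$ be the least integer such that $X_0(p)_F$ has infinitely many closed points of degree $\delta$. Then $\delta\geq7(p+1)/1600$. Moreover, $|\dim S(\varphi)-\dim S(\hat\varphi)|$ is bounded as $\varphi$ runs through all isogenies of degree $p$ between elliptic curves over extensions $K/F$ of degree less than $\delta$.
\end{Prop}

\begin{proof}
The gonality of $X_0(p)_F$ is at most $2\delta$ by \cite{Fr}, and at least $7(p+1)/800$ by \cite{Ab}. This gives the first statement. The curves in the second statement have only finitely many $j$-invariants. Hence the number of primes $v$ of $K$ with $v(j)<0$ is bounded. Now apply Lemma~\ref{LemLocal} and (\ref{cassels}).
\end{proof}

\end{document}
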